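\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A variance proof of uniqueness and reconstruction\\ for the fragmentation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doumic, Escobedo and Tournus proved that the self-similar profile of the fragmentation equation determines the division rate and the kernel, and gave a formula for the kernel. The hard step is to show that the Mellin transform of the profile does not vanish. We prove this in a few lines. A zero would produce zeros arbitrarily far to the right, where a variance bound excludes them. Uniqueness of the rate follows from Jensen's inequality. The proof is self-contained and uses no complex function theory, special functions, infinite products or stochastic processes.
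\end{abstract}

\section{The theorem}

Call $(\alpha,\gamma,\kappa)$ \emph{admissible} if $\alpha,\gamma>0$ and $\kappa$ is a nonnegative measure on $(0,1)$ with $\int z\,\kappa(dz)=1$. The self-similar profile of the fragmentation equation with division rate $\alpha x^\gamma$ and kernel $\kappa$ solves
\begin{equation}\label{eq}
xg'+(2+\alpha\gamma x^\gamma)\,g=\alpha\gamma\,Qg\quad\text{on }(0,\infty),
\qquad
Qg(x)=\int\Big(\frac xz\Big)^{\gamma}g\Big(\frac xz\Big)\frac{\kappa(dz)}{z}.
\end{equation}
In \cite{DET} the kernel is called $k_0$, and $Qg(x)$ is written $\int_x^\infty k_0(x/y)\,y^{\gamma-1}g(y)\,dy$. As in \cite{DET}, we assume
\begin{equation}\label{mom}
x^kg\in L^1(0,\infty)\quad\text{and}\quad x^{k+1}g\in W^{1,1}(0,\infty)\qquad\text{for all }k\ge1 .
\end{equation}
A \emph{profile} is a distributional solution $g\ge0$ of \eqref{eq} that satisfies \eqref{mom} and has mass $\int xg\,dx>0$. (The condition $g\ge0$ follows from the others; see Section~\ref{sign}.) For $\Re s\ge2$ put
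\[
G(s)=\int_0^\infty x^{s-1}g(x)\,dx,\qquad K(s)=\int z^{s-1}\kappa(dz).
\]

\begin{theorem}
Let $g$ be a profile for an admissible triple $(\alpha,\gamma,\kappa)$.
\begin{enumerate}
\item[(a)] $G(s)\ne0$ whenever $\Re s>2$.
\item[(b)] For $\Re s\ge 2$,
\begin{equation}\label{K}
K(s)=1+\frac{(2-s)\,G(s)}{\alpha\gamma\,G(s+\gamma)} .
\end{equation}
For every $c\ge2$, in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{inv}
\kappa=\lim_{T\to\infty}\frac1{2\pi i}\int_{c-iT}^{c+iT}x^{-s}
\Big(1+\frac{(2-s)\,G(s)}{\alpha\gamma\,G(s+\gamma)}\Big)\,ds .
\end{equation}
\item[(c)] No other admissible triple has $g$ as a profile.
\end{enumerate}
\end{theorem}

This contains both main theorems of Doumic, Escobedo and Tournus \cite{DET}. Their kernels are finite nonnegative measures on $[0,1]$ with the same normalisation and with a bounded continuous density near $0$ and near $1$. Such kernels have no atoms at the endpoints, so they are admissible. Part (c) gives their Theorem~1, where the trivial solution $g=0$ must of course be excluded. Parts (a) and (b) give their Theorem~2. That theorem asserts, for \emph{some} $s_0>2$, that $G\neq0$ on the strip $s_0\le\Re s\le s_0+\gamma$ and that \eqref{K} and \eqref{inv} hold on the line $\Re s=s_0$. Here every $s_0>2$ works.

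\section{Earlier proofs and what is new}

All the proofs, including ours, start from the elementary recurrence \eqref{rec} below, which links $G(s)$ and $G(s+\gamma)$.

\paragraph{The original proof.}
In \cite{DET}, a zero-free solution $\widetilde G$ of the recurrence is constructed as the exponential of a Cauchy integral. A long asymptotic analysis on vertical lines shows that $\widetilde G$ is the Mellin transform of a solution of \eqref{eq} in a weighted $L^1$ space. A uniqueness theorem for \eqref{eq} then identifies $\widetilde G$ with $G$. Uniqueness of $\gamma$ is proved separately, using Stirling's formula and estimates for long products. Hoang, Pham Ngoc, Rivoirard and Tran \cite{HPRT} adapt results of \cite{DET} to a growth-fragmentation model. The 2024 review \cite{D} still refers to the complex-analytic proof.

\paragraph{The shortest earlier route known to us.}
Part (a) can also be deduced from the theory of exponential functionals of subordinators, whose link with fragmentation is classical \cite[\S6.4]{BY05}. The function $\phi(r)=\alpha(1-K(2+\gamma r))$ is a Bernstein function. The function $M(r)=G(2+\gamma r)/G(2+\gamma)$ is a log-convex solution of
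\[
M(r+1)=\frac{r}{\phi(r)}\,M(r),\qquad M(1)=1 .
\]
A Bohr--Mollerup theorem of Hirsch and Yor \cite[Theorem~2.2]{HY} (see also Webster \cite{W}) identifies $M(r)$ with $\E[I^{r-1}]$, where $I$ is the exponential functional of the subordinator with Laplace exponent $\phi$. Bertoin and Yor \cite{BY01} construct an independent random variable $R$ such that $IR$ is standard exponential; Berg and Dur\'an \cite{BD} give another construction. Hence $M(r)\,\E[R^{r-1}]=\Gamma(r)$, and (a) follows because $\Gamma$ has no zeros. Alternatively, one can use the formula $M=\Gamma/W_\phi$ of Patie and Savov \cite{PS}, where $W_\phi$ is a generalised Weierstrass product. See \cite{MS} for a survey. We therefore regard the \emph{statement} (a) as known, even for general admissible kernels.

\paragraph{What is new.}
Our contribution is the proof. Each route above constructs an auxiliary solution of the recurrence, shows that it has no zeros, and identifies it with $G$ by a uniqueness theorem. We need none of these three steps. We apply the Cauchy--Schwarz inequality once, directly to the integral defining $G$, and we do not even use that $G$ is holomorphic. Likewise, one application of Jensen's inequality replaces the product estimates that identify $\gamma$ in \cite{DET}. To our knowledge, this proof has not appeared before.

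The idea of reading $\alpha$ and $\gamma$ from high moments is taken from \cite{DET}. Shifting the argument far to the right is the classical idea behind the Euler--Gauss formula for $\Gamma$. Chin \cite{C} uses the law of large numbers to obtain a product formula for $\Gamma$ on the positive real axis. No result from the references is used below.

\section{Proof of the theorem}\label{proof}

\subsection*{The recurrence}

Let $\Re s\ge2$. By \eqref{mom}, the function $x^sg$ has an integrable derivative, so it has limits at $0$ and at $\infty$. Both limits vanish, because $x^{s-1}g$ is integrable. Integration by parts gives the first identity below. Fubini's theorem and the substitution $x=yz$ give the second:
\begin{equation}\label{two}
\int_0^\infty x^sg'\,dx=-s\,G(s),\qquad
\int_0^\infty x^{s-1}Qg\,dx=K(s)\,G(s+\gamma).
\end{equation}
The integrals converge absolutely, by \eqref{mom} and $K(\Re s)\le1$. In particular, every term of \eqref{eq} is locally integrable, and \eqref{eq} holds almost everywhere. Multiplying it by $x^{s-1}$ and integrating, we get
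\begin{equation}\label{rec}
(s-2)\,G(s)=\alpha\gamma\,\big(1-K(s)\big)\,G(s+\gamma).
\end{equation}
Since $\kappa$ is carried by $(0,1)$, the function $K$ decreases strictly on $[2,\infty)$ from $K(2)=1$. It tends to $0$ by dominated convergence. For $\Re s>2$ we thus have $|K(s)|\le K(\Re s)<1$, and
\begin{equation}\label{Phi}
G(s+\gamma)=\Phi(s)\,G(s),\qquad\text{where}\quad \Phi(s)=\frac{s-2}{\alpha\gamma\,(1-K(s))}.
\end{equation}

For real $u>2$, both $G(u)$ and $\Phi(u)$ are positive. Write $\E_u$ for the integral against the probability measure $x^{u-1}g(x)\,dx/G(u)$. By definition,
\begin{equation}\label{E}
\E_u[x^w]=\frac{G(u+w)}{G(u)}\qquad(\Re w\ge0).
\end{equation}

\subsection*{Proof of (a): there are no zeros}

Fix $v\in\R$ and put $p=1+iv/\gamma$. For $u>2$ let $Y=x^\gamma/\Phi(u)$. By \eqref{Phi} and \eqref{E}, and because $K$ decreases,
\[
\E_u[Y]=1,\qquad
\E_u[Y^2]=\frac{\Phi(u+\gamma)}{\Phi(u)}
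=\frac{u+\gamma-2}{u-2}\cdot\frac{1-K(u)}{1-K(u+\gamma)}\le1+\frac{\gamma}{u-2}.
\]
Since $\Re p=1$, the derivative of $y\mapsto y^p$ on $(0,\infty)$ has constant modulus $|p|$. So $|Y^p-1|\le|p|\,|Y-1|$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{key}
\big|\E_u[Y^p]-1\big|^2\le|p|^2\,\E_u\big[(Y-1)^2\big]\le\frac{|p|^2\gamma}{u-2}.
\end{equation}

Suppose that $G(u_0+iv)=0$ for some $u_0>2$. Take $u=u_0+n\gamma$ with $n\ge0$ an integer. Iterating \eqref{Phi} gives $G(u+\gamma+iv)=0$, and so
\[
\E_u[Y^p]=\frac{G(u+\gamma+iv)}{\Phi(u)^p\,G(u)}=0 .
\]
Then \eqref{key} says that $1\le|p|^2\gamma/(u-2)$, which is false for large $n$. \qed

\subsection*{Proof of (b): reconstruction}

By (a), we may divide \eqref{rec} by $\alpha\gamma\,G(s+\gamma)$. This gives \eqref{K}.

The rest is the standard inversion argument. For $\varphi\in C_c^\infty(0,\infty)$, let
\[
\psi(v)=\int_0^\infty x^{-c-iv}\varphi(x)\,dx .
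\]
This is the Fourier transform of the test function $t\mapsto e^{(1-c)t}\varphi(e^t)$. Hence $\psi\in L^1(\R)$, and Fourier inversion reads
\[
\varphi(z)=\frac1{2\pi}\int_\R z^{c+iv-1}\psi(v)\,dv\qquad(z>0).
\]
Integrate against $\kappa$. Fubini's theorem applies because $K(c)\le1$, and yields
\[
\int\varphi\,d\kappa=\frac1{2\pi}\int_\R K(c+iv)\,\psi(v)\,dv
=\lim_{T\to\infty}\int_0^\infty\varphi(x)\Big(\frac1{2\pi i}\int_{c-iT}^{c+iT}x^{-s}K(s)\,ds\Big)dx .
\]
Together with \eqref{K}, this is \eqref{inv}. \qed

\subsection*{Proof of (c): uniqueness}

Let $g$ be a profile for two admissible triples $(\alpha_j,\gamma_j,\kappa_j)$, $j=1,2$, with $\gamma_1\le\gamma_2$. The mean $\E_u$ depends only on $g$ and $u$. Apply \eqref{Phi} and \eqref{E} to each triple. Since the Mellin transform of each kernel tends to $0$,
\begin{equation}\label{asym}
\E_u[x^{\gamma_j}]\sim\frac{u}{\alpha_j\gamma_j}\qquad(u\to\infty).
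\end{equation}
By Jensen's inequality,
\[
\big(\E_u[x^{\gamma_1}]\big)^{\gamma_2/\gamma_1}\le\E_u[x^{\gamma_2}] .
\]
The left side grows like $u^{\gamma_2/\gamma_1}$ and the right side like $u$, so $\gamma_1=\gamma_2$. Now \eqref{asym} gives $\alpha_1=\alpha_2$, and \eqref{inv} gives $\kappa_1=\kappa_2$. \qed

\section{Two remarks on the formulation}

The proof is complete. We add two remarks to match the wording of \cite[Theorem~2]{DET} exactly.

\subsection{The meaning of the inversion integral}

In \cite{DET}, the integral in \eqref{inv} is interpreted as a second distributional derivative of
\[
H(x)=\frac1{2\pi i}\int_{\Re s=c}x^{-s}\,\frac{K(s)}{s^2}\,ds .
\]
This agrees with our limit. Let $D=x\,\frac{d}{dx}$, and let $H_T$ be the same integral restricted to the segment from $c-iT$ to $c+iT$. Since $|K|\le1$ on the line, $H_T\to H$ locally uniformly. So $D^2H_T\to D^2H$ as distributions. But $D^2x^{-s}=s^2x^{-s}$, so $D^2H_T$ is the truncated integral in \eqref{inv}. Hence $\kappa=D^2H$. (The operator printed as $x^2\,d^2/dx^2$ at the end of Section~4 of the arXiv version of \cite{DET} should be read as $D^2$.)

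\subsection{Nonnegativity is automatic}\label{sign}

Theorem~1 of \cite{DET} assumes $g\ge0$. Theorem~2 speaks instead of the unique solution of \eqref{eq}, normalised by its positive mass. That solution is known to be nonnegative. We include a proof so that nothing has to be quoted.

Let $g$ be a real solution of \eqref{eq} that satisfies \eqref{mom} and $\int xg\,dx>0$. Let $h$ be either of the functions $g_\pm=\max(\pm g,0)$. Then $h$ is locally absolutely continuous, and $h'=\pm g'\,\mathbf 1_{\{h>0\}}$ almost everywhere. So $h$ satisfies \eqref{mom}, and
\[
xh'+(2+\alpha\gamma x^\gamma)\,h=\alpha\gamma\,\mathbf 1_{\{h>0\}}\,Q(\pm g)\le\alpha\gamma\,Qh .
\]
The identities \eqref{two} use only \eqref{mom}, so they apply to $h$. At $s=2$ they show that the two outer expressions have the same integral against $x\,dx$. Equality therefore holds almost everywhere, and
\[
\big(x^2e^{\alpha x^\gamma}h\big)'=\alpha\gamma\,x\,e^{\alpha x^\gamma}\,Qh\ge0 .
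\]
Thus each of $g_+$ and $g_-$ is either identically zero or positive for all large $x$. Since $g_+g_-=0$ and $g_+\not\equiv0$, we conclude that $g_-\equiv0$.

\end{document}
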